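\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\pdim}{Pdim}

\begin{document}
\title{Estimating Approximate Incentive Compatibility:\\ A Short Proof via Rejection Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many mechanisms in everyday use reward agents for misreporting. Balcan, Sandholm, and Vitercik showed that the largest expected reward can be bounded from samples by searching a finite grid of types, with one guarantee covering an entire class of mechanisms. Their proof imports a uniform convergence theorem, which carries most of the difficulty. We give a complete proof that replaces this theorem by one double count. We let every possible misreport run rejection sampling on a common stream of type profiles. Few different subsamples can be selected in this way, but if misleading samples were likely, many would be. The argument needs only Sauer's lemma and Hoeffding's lemma, each of which we prove in a few lines. It recovers the theorem for arbitrary mechanism classes, with a slightly smaller error term.
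\end{abstract}

\section{Introduction}
A mechanism is incentive compatible when no agent benefits from lying about her type. First-price and generalized second-price auctions, among many others, lack this property. A designer who uses such a mechanism would like to know the most that an agent can gain by lying, in expectation over the other agents' types. This number, $\gamma$, depends on a type distribution that the designer usually sees only through samples.

\citet{BSV19} proposed estimating $\gamma$ by the largest average gain on the samples, with true and reported types restricted to a grid. Their main theorem says that with high probability, simultaneously for all mechanisms in a class, $\gamma$ exceeds this estimate by at most a small error. One part of the error depends on the \emph{pseudo-dimension} of the utility functions. The other depends on the \emph{dispersion} of their discontinuities.

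\subsection{Our contributions}
We give a short, self-contained proof of that theorem, which appears here as Theorem~\ref{thm:main}. The hypotheses and the success probability are unchanged, and the error term is slightly smaller.

The original proof has a statistical step, which replaces expectations by sample averages, and a rounding step, which moves types to the grid. The rounding step is elementary, and we keep it. The statistical step quotes a generalization bound, credited there to \citet{Pollard84}. The textbook proof of the quoted form \citep[Theorem~10.6]{MRT12} reduces real-valued functions to binary ones, applies McDiarmid's inequality, symmetrizes to obtain a Rademacher complexity, and bounds that complexity with Massart's lemma and Sauer's lemma. Hoeffding's lemma is used within both McDiarmid's and Massart's results.

Our simplification lies in this step. We keep Sauer's lemma and Hoeffding's lemma, and replace the rest of the chain by one double count (Lemma~\ref{lem:count}). The count handles real-valued utilities directly, and it treats the truthful and the untruthful report together.

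\paragraph{Key challenges.}
The statistical step cannot be skipped. Take one mechanism for each set $A$ in some family, with utility $\hat\theta\cdot\mathbf{1}_{\{x\in A\}}$ for the report $\hat\theta\in[0,1]$ against the profile $x$. There are no discontinuities, $\gamma$ is the probability of $A$, and the estimate is at most the empirical frequency of $A$. The theorem therefore contains a one-sided form of the uniform law of \citet{VC71}. Moreover, its dependence on the confidence level has the same leading constant as Hoeffding's inequality for a single function. The usual short proofs of the uniform law, with a ghost sample as large as the real one, lose a constant factor there.

Our idea is to use the definition of pseudo-dimension as a sampling rule. Pseudo-dimension limits the number of ways in which a class of functions can compare with given thresholds. If the thresholds are exponential random variables, these comparisons perform rejection sampling from an exponentially tilted distribution, which is the distribution behind the Chernoff bound. So one random experiment supplies both the exponential factor and the finite count.

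\subsection{Additional related research}
\paragraph{Estimating incentives from samples.}
Dispersion was introduced by \citet{BDV18}. \citet{FL20} learn the utilities of all monotone strategies in first-price and all-pay auctions. \citet{PS24} extend the grid method to non-truthful strategies and interdependent types. Both of these later papers also quote a pseudo-dimension generalization bound.

\paragraph{Proofs of uniform convergence.}
The closest earlier arguments improve the constants for classifiers by enlarging the ghost sample \citep{Devroye82,Catoni04,LLM21}. We also use a longer auxiliary sample. Those proofs compare empirical averages within it, and then balance its length against the resulting loss in the deviation. We make no such comparison, and a fixed length suffices. \citet{Portier26} gives an elementary proof of relative deviation bounds for real-valued classes, using symmetrization and thresholds. Chaining removes the logarithm from the rate, at the cost of a longer proof and other constants; see \citet{AHMW26} for the history and recent results.

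\paragraph{Rejection sampling and coupling.}
Rejection sampling is due to \citet{vonNeumann51}. In smoothed online learning, \citet{HRS21} and \citet{BDGR22} use couplings of this kind to embed an adversary's points in a longer independent sample. \citet{MS23} study the relation between the number of distinct outcomes of a coupling and the pointwise maximum of the coupled distributions, a relation that underlies our count. Counting the subsets of a sample that are singled out by an object they themselves define is in the spirit of \citet{CS89}. We have not seen these ideas combined into a proof of uniform convergence.

\section{Preliminaries and notation}
We work in the model of \citet{BSV19}. Agent $i\in[n]$ has type space $\Theta_i$, and types are independent. We write $x$ for a profile of the other agents' types and $\cD_{-i}$ for its distribution. For each $i$ we observe $N$ independent profiles $x_1,\dots,x_N\sim\cD_{-i}$. Throughout, $\delta\in(0,1)$.

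Let $\cM$ be a class of mechanisms. Under $M\in\cM$, agent $i$ has utility $u_{i,M}(\theta,\hat\theta,x)\in[-1,1]$ when her type is $\theta$, she reports $\hat\theta$, and the others truthfully report $x$. Her \emph{gain} is
\[
g_{i,M}(\theta,\hat\theta,x)=u_{i,M}(\theta,\hat\theta,x)-u_{i,M}(\theta,\theta,x)\in[-2,2].
\]
Her \emph{ex-interim} approximation factor, and its estimate over a set $\cG\subseteq\Theta_i^2$, are
\[
\gamma_{i,M}=\sup_{\theta,\hat\theta\in\Theta_i}\E_{x\sim\cD_{-i}}\big[g_{i,M}(\theta,\hat\theta,x)\big],
\qquad
\hat\gamma_{i,M}(\cG)=\sup_{(\theta,\hat\theta)\in\cG}\frac1N\sum_{j=1}^N g_{i,M}(\theta,\hat\theta,x_j).
\]

\begin{definition}[Pseudo-dimension]
Let $\cF$ be a class of real functions on $\cX$. The \emph{pattern} of $f\in\cF$ on a list $(x_1,z_1),\dots,(x_\ell,z_\ell)\in\cX\times\R$ is the set $\{t: f(x_t)\le z_t\}$. The \emph{pseudo-dimension} $\pdim(\cF)$ is the largest $\ell$ such that all $2^\ell$ patterns occur on some list.
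\end{definition}

Let $\cF_{i,\cM}=\{u_{i,M}(\theta,\hat\theta,\cdot): M\in\cM,\ \theta,\hat\theta\in\Theta_i\}$ and $d_i=\pdim(\cF_{i,\cM})$. We make explicit two conventions that the original statement inherits from the bound it quotes. First, $1\le d_i\le N$.\footnote{The error term involves $\sqrt{d_i\ln(eN/d_i)}$, which decreases in $d_i$ beyond $N$ and is undefined beyond $eN$. If $d_i=0$, the class has only one function and every gain is zero.} Second, function classes satisfy the usual measurability condition, recalled in Appendix~\ref{app:helpful}. That appendix also proves the two classical facts we use.

\begin{lemma}[\citealp{VC71,Sauer72,Shelah72}]\label{lem:sauer}
If $\pdim(\cF)\le d$ and $K\ge d\ge1$, then $\cF$ has at most $(eK/d)^d$ patterns on any list of length at most $K$.
\end{lemma}

\begin{lemma}[\citealp{Hoeffding63}]\label{lem:hoeffding}
If $W$ is a random variable in $[-2,2]$ and $\lambda\ge0$, then $\E[e^{-\lambda W}]\le e^{-\lambda\E[W]+2\lambda^2}$.
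\end{lemma}

\section{Bounding the ex-interim approximation factor}
We first show that a sample is unlikely to understate any gain by much. Since a gain is a difference of two utility functions, we state the bound for differences.

\begin{lemma}\label{lem:count}
Let $P$ be a distribution on $\cX$, let $\cF$ be a class of functions $\cX\to[-1,1]$ with $\pdim(\cF)\le d$, where $1\le d\le N$, and let $0<\eta\le2$. Call $\bx=(x_1,\dots,x_N)$ \emph{bad} if it has a \emph{witness}: a pair $u,v\in\cF$ whose difference $h=u-v$ satisfies
\[
\frac1N\sum_{j=1}^N h(x_j)<\E_P[h]-\eta .
\]
Then the set $B$ of bad samples has $P^N(B)\le 2\,(15eN/d)^{2d}\,e^{-N\eta^2/8}$.
\end{lemma}

\begin{proof}
Put $\lambda=\eta/4$ and $K=15N$. For $t\in[K]$, draw $X_t\sim P$ and two exponential variables $Y_t,Z_t$ of rate $\lambda$, all independently. A pair $(u,v)$ \emph{accepts} the index $t$ if
\[
u(X_t)\le Y_t-1\qquad\text{and}\qquad v(X_t)>1-Z_t .
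\]
Given $X_t$, this has probability $e^{-\lambda(1+u(X_t))}e^{-\lambda(1-v(X_t))}=e^{-\lambda(h(X_t)+2)}$. So a fixed pair accepts indices independently, each with probability
\[
q=\E_P\big[e^{-\lambda(h+2)}\big]\ge e^{-4\lambda}\ge e^{-2}.
\]
Choose one witness for each bad sample. For an $N$-element set $S\subseteq[K]$, let $X_S$ be the sample $(X_t)_{t\in S}$, in order of index. Call $S$ \emph{self-selecting} if $X_S$ is bad and $S$ consists of the first $N$ indices accepted by the witness of $X_S$. We bound the number $R$ of self-selecting sets in two ways.

\smallskip
\emph{Upper bound.} The indices that $(u,v)$ accepts, and hence the first $N$ of them, are determined by the pattern of $u$ on $(X_t,Y_t-1)_{t\in[K]}$ and the pattern of $v$ on $(X_t,1-Z_t)_{t\in[K]}$. By Lemma~\ref{lem:sauer}, we always have $R\le(eK/d)^{2d}$.

\smallskip
\emph{Lower bound.} Fix a bad sample $\bx$, and let $h$ and $q$ belong to its witness. Given $X_S=\bx$, the set $S$ is self-selecting exactly when this witness accepts the $N$ indices in $S$ and rejects the other $\max S-N$ indices below $\max S$. This has probability
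\[
p_S(\bx)=(1-q)^{\max S-N}\prod_{j=1}^N e^{-\lambda(h(x_j)+2)} .
\]
By the definition of a witness and then Lemma~\ref{lem:hoeffding},
\[
\prod_{j=1}^N e^{-\lambda(h(x_j)+2)}\ \ge\ e^{N\lambda\eta}\,e^{-N\lambda(\E_P[h]+2)}\ \ge\ e^{N\lambda\eta-2N\lambda^2}q^N\ =\ e^{N\eta^2/8}q^N .
\]
Now $q^N(1-q)^{\max S-N}$ is the probability that a coin of bias $q$ shows its first $N$ heads at the positions in $S$. Its sum over $S$ is the probability that the $N$th head arrives within $K$ tosses. The expected wait is $N/q\le e^2N<K/2$, so this sum is at least $1/2$ by Markov's inequality. Since every $X_S$ has law $P^N$,
\[
\E[R]=\int_B\sum_S p_S(\bx)\,dP^N(\bx)\ \ge\ \tfrac12\,e^{N\eta^2/8}\,P^N(B).
\]
Comparing the two bounds proves the lemma.
\end{proof}

To apply the lemma to mechanisms, set
\[
\eta_i=4\sqrt{\frac{2d_i}{N}\ln\frac{eN}{d_i}+\frac1{2N}\ln\frac{2n}{\delta}}\,.
\]

\begin{theorem}\label{thm:all}
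With probability at least $1-\delta$, for all $M\in\cM$ and $i\in[n]$, we have $\gamma_{i,M}\le\hat\gamma_{i,M}(\Theta_i^2)+\eta_i$.
\end{theorem}

\begin{proof}
Fix $i$. If $\eta_i\ge2$, the inequality holds because $\gamma_{i,M}\le2$ and the truthful report has gain zero. Otherwise $2d_i/N<1/4$, so $15<eN/d_i$. Lemma~\ref{lem:count}, applied to $\cF_{i,\cM}$, then shows that agent $i$'s sample is bad with probability at most
\[
2\,(eN/d_i)^{4d_i}\,e^{-N\eta_i^2/8}=\delta/n .
\]
If it is not bad, every expected gain is at most the corresponding average gain plus $\eta_i$. A union bound over the agents finishes the proof.
\end{proof}

\subsection{Guarantees from finite covers}
It remains to replace $\Theta_i^2$ by a finite set. A grid gives the main theorem, and we then treat the greedy cover as a by-product.

\subsubsection{The uniform grid}
Here $\Theta_i=[0,1]^m$, with the $\ell_1$ distance. A \emph{$w$-grid} is a finite set $\cG_w\subseteq[0,1]^m$ that has a point within distance $w$ of every type.

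\begin{definition}[\citealp{BDV18}]
Functions $a_1,\dots,a_N$ on $[0,1]^m$ are \emph{piecewise $L$-Lipschitz and $(w,k)$-dispersed} if each $a_j$ is $L$-Lipschitz on the pieces of some partition, and every closed ball of radius $w$ meets more than one piece in at most $k$ of these $N$ partitions.
\end{definition}

The following is the main theorem of \citet[Section~3.1.2]{BSV19}. The last expression in it is the error term stated in the revised arXiv version of their paper.

\begin{theorem}\label{thm:main}
Let $L_i,w_i,k_i$ be given for each $i\in[n]$. Suppose that with probability at least $1-\delta$, the following hold for all $M\in\cM$ and $i\in[n]$.
\begin{enumerate}
\item For every $\theta$, the functions $u_{i,M}(\theta,\cdot,x_j)$, $j\in[N]$, are piecewise $L_i$-Lipschitz and $(w_i,k_i)$-dispersed.
\item For every $\hat\theta$, the same is true of the functions $u_{i,M}(\cdot,\hat\theta,x_j)$, $j\in[N]$.
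\end{enumerate}
Then with probability at least $1-2\delta$, for all $M\in\cM$ and $i\in[n]$,
\begin{align*}
\gamma_{i,M}-\hat\gamma_{i,M}(\cG_{w_i}\times\cG_{w_i})
&\le 4L_iw_i+\frac{8k_i}{N}+\eta_i\\
&\le 4L_iw_i+\frac{8k_i}{N}+4\sqrt{\frac{2d_i}{N}\ln\frac{eN}{d_i}}+4\sqrt{\frac1{2N}\ln\frac{2n}{\delta}}\,.
\end{align*}
\end{theorem}

\begin{proof}
With probability at least $1-2\delta$, both conditions and the conclusion of Theorem~\ref{thm:all} hold. Fix such an outcome, an agent $i$, and a mechanism $M$. We round as \citet{BSV19} do.

Let $U(\theta,\hat\theta)=\frac1N\sum_j u_{i,M}(\theta,\hat\theta,x_j)$. If one argument of $U$ moves by at most $w_i$, then all but at most $k_i$ summands change by at most $L_iw_i$, and the rest change by at most $2$. So $U$ changes by at most $\rho=L_iw_i+2k_i/N$. Assign to each type $\theta$ a grid point $\theta'$ within distance $w_i$. Then $|U(\theta,\hat\theta)-U(\theta',\hat\theta')|\le2\rho$ for every pair, including those with $\hat\theta=\theta$. Hence
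\[
U(\theta,\hat\theta)-U(\theta,\theta)\le U(\theta',\hat\theta')-U(\theta',\theta')+4\rho .
\]
Thus $\hat\gamma_{i,M}(\Theta_i^2)\le\hat\gamma_{i,M}(\cG_{w_i}\times\cG_{w_i})+4\rho$, and Theorem~\ref{thm:all} gives the first inequality. The second follows from $\sqrt{a+b}\le\sqrt a+\sqrt b$.
\end{proof}

\subsubsection{The greedy cover}
\citet{BSV19} also give a cover that needs no dispersion. Fix $i$ and $M$. Define the distance between two pairs of types to be the average, over the samples, of the absolute difference between their gains. This distance is at most $4$. Given $\epsilon\in(0,4]$, start with $\cG=\emptyset$, and keep adding a pair at distance more than $\epsilon$ from every member of $\cG$ until none remains. Their guarantee follows from the same tools, with $4$ in place of their $8$ in the size bound.

\begin{theorem}
The procedure stops with $|\cG|\le(4eN/(\epsilon d_i))^{2d_i}$. With probability at least $1-\delta$, for all $M\in\cM$ and $i\in[n]$, the resulting cover satisfies $\gamma_{i,M}\le\hat\gamma_{i,M}(\cG)+\epsilon+\eta_i$.
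\end{theorem}

\begin{proof}
List the pairs $(x_j,-1+r\epsilon/2)$ for $j\in[N]$ and integers $1\le r\le4/\epsilon$. Two utility functions with the same pattern on this list differ by at most $\epsilon/2$ at every sample. Each member of $\cG$ defines two utility functions, so distinct members have distinct pairs of patterns. Lemma~\ref{lem:sauer} with $K=4N/\epsilon$ now bounds $|\cG|$. When the procedure stops, every pair is within distance $\epsilon$ of $\cG$. Hence $\hat\gamma_{i,M}(\Theta_i^2)\le\hat\gamma_{i,M}(\cG)+\epsilon$, and Theorem~\ref{thm:all} applies.
\end{proof}

\section{Conclusion}
We proved the estimation theorem of \citet{BSV19} by counting the subsamples that rejection sampling can select from a common stream. Their dispersion and pseudo-dimension bounds for particular auctions can be substituted into Theorem~\ref{thm:main} as before. Our count keeps the factor $\ln(eN/d_i)$ of the original statement. It would be interesting to know whether a more economical coupling can remove this factor without chaining.

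\appendix
\section{Standard lemmas}\label{app:helpful}
Everything in this appendix is classical and is included for completeness.

\begin{proof}[Proof of Lemma~\ref{lem:sauer}, following \citet{Pajor85}]
A family $\cA$ of subsets of $[\ell]$ \emph{shatters} $T$ if every subset of $T$ equals $A\cap T$ for some $A\in\cA$. We show by induction on $|\cA|$ that $\cA$ shatters at least $|\cA|$ sets. A one-member family shatters $\emptyset$. For a larger family, pick an index $t$ that lies in some but not all members, and split $\cA$ into two parts accordingly. Neither part shatters a set containing $t$. A set shattered by either part is shattered by $\cA$, and if both parts shatter $T$, then $\cA$ also shatters $T\cup\{t\}$. So $\cA$ shatters at least as many sets as the two parts do in total, which completes the induction.

The patterns of $\cF$ on a list of length $\ell\le K$ shatter only sets of size at most $d$. Their number is therefore at most
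\[
\sum_{j\le d}\binom{\ell}{j}\le\Big(\frac Kd\Big)^d\Big(1+\frac dK\Big)^{\ell}\le\Big(\frac{eK}{d}\Big)^d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hoeffding}]
Let $\psi(\lambda)=\ln\E[e^{-\lambda W}]$. Then $\psi(0)=0$ and $\psi'(0)=-\E[W]$. Also, $\psi''(\lambda)$ is the variance of $W$ under the law reweighted by $e^{-\lambda W}$, so it is at most $4$. Taylor's theorem gives $\psi(\lambda)\le-\lambda\E[W]+2\lambda^2$.
\end{proof}

\paragraph{Measurability.}
Lemma~\ref{lem:count} requires a measurable choice of witnesses. For a countable class of measurable functions, take the first witness in a fixed enumeration. In general, we assume that the class is \emph{permissible}, as in \citet[Appendix~C]{Pollard84}: $\cF=\{f_s:s\in T\}$, where $T$ is an analytic subset of a compact metric space and $(s,x)\mapsto f_s(x)$ is jointly measurable. All probability spaces are completed.

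The measurable selection theorem \citep{SB74} states that if $\Omega$ is a complete probability space, $T'$ is analytic, and $C\subseteq\Omega\times T'$ is product-measurable, then the projection of $C$ onto $\Omega$ is measurable and carries a measurable map into $T'$ whose graph lies in $C$. We apply it with $\Omega=\cX^N$ and $T'=T^2$, taking $C$ to be the set of $(\bx,s,s')$ for which $(f_s,f_{s'})$ is a witness for $\bx$. This set is product-measurable because $s\mapsto\E_P[f_s]$ is measurable, by Fubini's theorem.

\end{document}
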